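\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FR}{\mathsf{FR}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\wF}{\widetilde F}
\newcommand{\wrho}{\widetilde\rho}
\newcommand{\hrho}{\widehat\rho}

\title{A Short Proof That Limits of Wasserstein-Fisher-Rao\\
Gradient Descent Maximize the Likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wasserstein-Fisher-Rao gradient descent fits a mixture model by alternately
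reweighting and moving the mixing distribution. Yan, Wang and Rigollet showed
that, for small steps and a fully supported initialization, a weak limit of
the iteration is a nonparametric maximum likelihood estimator. We give a short
proof of this theorem that covers the same kernels and step sizes. It follows
the iterates through their finitely many fitted values, and it replaces the
quantitative study of perturbed gradient steps by a compactness argument about
one fixed map. The step size allowed by the original proof depends on the
initialization. For Gaussian mixtures, one further lemma shows that it can be
chosen from the diameter of the sample alone.
\end{abstract}

\section{Introduction}

Maximum likelihood for a mixture model becomes a convex problem once the
number of components is left free. The price is that the unknown is a
probability measure, and an algorithm that moves the mass of this measure by
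local steps can stall at a point that is not optimal. It is therefore useful
to know, and to be able to explain briefly, when this does not happen.

Let $X_1,\dots,X_N\in\R^d$ be the samples and let $\phi$ be a density on
$\R^d$. The main example is the Gaussian kernel
$\phi(x)=(2\pi)^{-d/2}e^{-|x|^2/2}$. Following \citet{KW56}, a nonparametric
maximum likelihood estimator (NPMLE) is any minimizer of
\[
\ell_N(\rho)=-\frac1N\sum_{i=1}^N\log(\rho*\phi)(X_i)
\]
over the set $\cP(\R^d)$ of Borel probability measures. \citet{YWR} introduced
Wasserstein-Fisher-Rao (WFR) gradient descent for this problem. Their main
theorem says that if the iteration starts from a measure of full support and
converges weakly, then its limit is an NPMLE.\footnote{Statement numbers for
that paper refer to the arXiv version of January 2023.}

Conditional results of this kind go back to \citet{CB18}. Their idea is that a
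suboptimal limit would create a region, bounded by a regular level set of the
first variation, which mass cannot leave and in which it grows without bound.
\citet[Theorem~2.2]{Chi22} gives a version for a continuous-time WFR flow on a
compact manifold, and \citet{PPP26} construct such regions for further neural
network models. For the Gaussian NPMLE, \citet{GM26} obtain rates for the pure
Fisher-Rao flow. \citet{Wang26} show by a {\L}ojasiewicz inequality that the
WFR iterates do converge, and then quote \citet{YWR} for the optimality of the
limit. To our knowledge, the original proof of that step is the only one
available.

In this work we give a shorter proof. It keeps the growth mechanism just
described and the monotonicity of the loss, but needs much less to set them up.
The first variation depends on only $N$ numbers, so its convergence is a
finite-dimensional matter. Moreover, the \emph{limiting} gradient step sends
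the trapping region into its own interior, so every nearby map preserves that
region, and no perturbation estimate is required. The complete argument is
Appendix~\ref{app:main}, and its only external ingredient beyond elementary
analysis is Sard's theorem.

\section{Nonparametric maximum likelihood estimator}

We work under the regularity condition of \citet{YWR}, which the Gaussian
kernel satisfies.

\begin{assumption}[Regularity]\label{ass}
The density $\phi$ is positive, belongs to $C^{\max\{d,2\}}(\R^d)$ and tends to
zero at infinity. The constants $G=\sup|\nabla\phi|$ and
$H=\sup\|\nabla^2\phi\|$ are finite.
\end{assumption}

Put $\phi_i(x)=\phi(X_i-x)$. The \emph{fitted values} and the \emph{score} of
$\rho\in\cP(\R^d)$ are
\[
p_i(\rho)=\int\phi_i\ud\rho>0,\qquad
F_\rho=\frac1N\sum_{i=1}^N\frac{\phi_i}{p_i(\rho)} .
\]
Thus $-F_\rho$ is the first variation $\delta\ell_N(\rho)$, and
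$\int F_\rho\ud\rho=1$. Two facts are immediate. First, $\log t\le t-1$ gives
\begin{equation}\label{eq:convex}
\ell_N(\rho)-\ell_N(\mu)=\frac1N\sum_{i=1}^N\log\frac{p_i(\mu)}{p_i(\rho)}
\le\int F_\rho\ud\mu-1\qquad\text{for all }\rho,\mu\in\cP(\R^d).
\end{equation}
In particular, $\rho$ is an NPMLE whenever $F_\rho\le1$ everywhere, which is
the classical criterion of \citet{Lin83}. Second, since $\phi$ and $\nabla\phi$
are bounded, the vector $p=(p_1,\dots,p_N)$ controls the score:
\begin{equation}\label{eq:cont}
p(\mu_k)\to p(\rho)\quad\Longrightarrow\quad
F_{\mu_k}\to F_\rho\ \text{ and }\ \nabla F_{\mu_k}\to\nabla F_\rho
\ \text{ uniformly on }\R^d .
\end{equation}
The hypothesis of \eqref{eq:cont} holds when $\mu_k\to\rho$ weakly.

\paragraph{Notation.}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm,
$T_\#\rho$ for the image of $\rho$ under a map $T$, and $w\rho$ for the measure
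with density $w$ with respect to $\rho$. We set $M=\sup\phi$ and
$D=\max_{i,j}|X_i-X_j|$.

\section{Wasserstein-Fisher-Rao gradient descent}

\subsection{Convergence to NPMLE}

For step sizes $\gamma\in(0,1]$ and $\eta\ge0$, the Fisher-Rao and Wasserstein
updates are the maps of $\cP(\R^d)$ given by
\[
\FR(\rho)=(1-\gamma+\gamma F_\rho)\,\rho,\qquad
\W(\rho)=(\id+\eta\nabla F_\rho)_\#\rho .
\]
Starting from $\mu_0=\rho_0$, apply them alternately to obtain
$\mu_1,\mu_2,\dots$. The iterates of WFR gradient descent are
$\rho_n=\mu_{2n}$. Either update may come first. This covers both the main text
of \citet{YWR}, where $\FR$ comes first and $\gamma=\eta$, and their appendix,
where $\W$ comes first.

We use their step-size threshold. Let $\beta=e^{-\ell_N(\rho_0)}$ and
\begin{equation}\label{eq:threshold}
r_0=\inf\Big\{r\ge0:\sup_{|x|\ge r}\phi(x)\le\frac\beta2\Big\},\qquad
c_0=\frac{\beta}{2M}\min_{|x|\le r_0+D}\phi(x),\qquad
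\eta_*=\Big(\frac{H}{c_0}+\frac{G^2}{c_0^2}\Big)^{-1}.
\end{equation}

\begin{theorem}[Convergence to NPMLE; \citealp{YWR}]\label{thm:main}
Let Assumption~\ref{ass} hold, and let $\supp\rho_0=\R^d$, $0<\gamma\le1$ and
$0\le\eta\le\eta_*$. Then every $\rho_n$ has full support and $\ell_N(\rho_n)$
is nonincreasing. If $\rho_n\to\hrho\in\cP(\R^d)$ weakly, then $\hrho$ is an
NPMLE.
\end{theorem}

This is Theorem~7 of \citet{YWR}, with the endpoint $\eta=\eta_*$ added. It is
the general result from which they deduce their Theorem~2 ($\gamma=\eta$) and
Theorem~4 ($\eta=0$). The proof is in Appendix~\ref{app:main}.

Their Theorem~2 describes the threshold as determined by the samples, whereas
$\eta_*$ also depends on $\rho_0$. The journal version records this dependence,
as noted by \citet{Wang26}. The next result shows that the stronger wording is
true as well.

\begin{theorem}[Step size independent of the initialization]\label{thm:uniform}
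Let $\phi$ be the Gaussian kernel. There is $\eta_0>0$, depending only on $D$,
with the following property. If $\supp\rho_0=\R^d$, $0<\gamma=\eta\le\eta_0$
and $\rho_n\to\hrho\in\cP(\R^d)$ weakly, then $\hrho$ is an NPMLE.
\end{theorem}

We know of no earlier proof of Theorem~\ref{thm:uniform}. It requires one
additional lemma, given in Appendix~\ref{app:uniform}, which plays no part in
the proof of Theorem~\ref{thm:main}.

\subsection{Comparison with the original proof}

The two descent properties and the final contradiction, namely geometric growth
of the mass of a regular superlevel set of the score, are due to \citet{YWR}.
Their route to this contradiction uses their Lemmas~2--7 and Claims~1--3. Ours
differs as follows.
\begin{itemize}
\item Their level-set lemma bounds the effect of an inexact gradient step, with
separate cases for large and small gradients. We examine only the exact
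limiting step and conclude by compactness. This is the usual stability of a
trapping region in dynamical systems \citep{Con78}.
\item Their three uniform convergence claims rest on equicontinuity and on
Wasserstein distances between iterates. Here \eqref{eq:cont} suffices.
\item They preserve the support by inverting the transport map with Banach's
fixed-point theorem. We need only surjectivity, which takes one line and holds
for every step size.
\item Their Kullback-Leibler computation for $\FR$ is replaced by the
Cauchy-Schwarz inequality, and their expansion for $\W$ by an argument in one
real variable.
\end{itemize}

\section{Discussion}

The optimality of a limit has been reduced to two conditions: the fitted values
converge, and the limiting transport map increases the limiting score. A small
step size serves only to secure them. Derivatives of order above two are used
only in Sard's theorem, and we do not know whether they can be dispensed with.
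The constant $\eta_0$ of Theorem~\ref{thm:uniform} is far too small for
practical use. It would be interesting to find its true size, and to decide
whether the convergence theorem of \citet{Wang26} also holds with a threshold
independent of $\rho_0$.

\appendix

\section{Convergence theory (Proof of Theorem~\ref{thm:main})}\label{app:main}

Assumption~\ref{ass} is in force. The first lemma is the optimality argument,
and it places no upper bound on $\eta$.

\begin{lemma}[Trapping]\label{lem:trap}
Let $\supp\mu_0=\R^d$, $0<\gamma\le1$ and $\eta\ge0$. Then every $\mu_k$ has
full support. Suppose further that $p(\mu_k)\to p(\hrho)$ for some
$\hrho\in\cP(\R^d)$, and that $F=F_{\hrho}$ and $T=\id+\eta\nabla F$ satisfy
\begin{equation}\label{eq:ascent}
F(Tx)>F(x)\qquad\text{whenever }Tx\ne x .
\end{equation}
Then $\hrho$ is an NPMLE.
\end{lemma}

The second lemma is used to check these hypotheses. For $\gamma=1$, the
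monotonicity in part (b) is the classical ascent property of the EM update for
mixture weights; see also \citet{Cov84}.

\begin{lemma}[Descent]\label{lem:descent}
Let $\rho\in\cP(\R^d)$.
\begin{enumerate}
\item[(a)] If $\ell_N(\rho)\le\ell_N(\rho_0)$, then $p_i(\rho)\ge c_0$ for all $i$.
\item[(b)] We have $\int F_{\FR(\rho)}\ud\rho\le1$, and hence
$\ell_N(\FR(\rho))\le\ell_N(\rho)$.
\item[(c)] If $\ell_N(\rho)\le\ell_N(\rho_0)$ and $0\le\eta\le\eta_*$, then
$\ell_N(\W(\rho))\le\ell_N(\rho)$ and, for all $i$,
\[
|p_i(\W(\rho))-p_i(\rho)|^2\le2\eta G^2\,[\ell_N(\rho)-\ell_N(\W(\rho))].
\]
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:trap}}

Write $F_k=F_{\mu_k}$ and $T_k=\id+\eta\nabla F_k$. The map $T_k$ is onto:
given $y$, the coercive function $x\mapsto|x-y|^2/2+\eta F_k(x)$ has a
minimizer, and there $T_kx=y$. So nonempty open sets have nonempty open
preimages, and $\W$ preserves full support. So does $\FR$, whose density is
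positive.

By \eqref{eq:convex} it suffices to show that $F\le1$. Suppose not. The theorem
of \citet{Sard42} states that, for $f\in C^d(\R^d)$, the set
$\{f(x):\nabla f(x)=0\}$ has Lebesgue measure zero. We may therefore choose
$a\in(1,\sup F)$ such that $\nabla F\ne0$ on $\{F=a\}$. The set $K=\{F\ge a\}$
has nonempty interior, and it is compact because $F$ vanishes at infinity.

We claim that $T_k(K)\subset K$ for large $k$. This is trivial if $\eta=0$, so
let $\eta>0$ and $x\in K$. If $Tx\ne x$, then $F(Tx)>F(x)\ge a$. If $Tx=x$, then
$\nabla F(x)=0$, so $F(x)\neq a$ and again $F(Tx)>a$. Thus $T(K)$ is a compact
subset of the open set $\{F>a\}$. Since $T_k\to T$ uniformly by
\eqref{eq:cont}, the claim follows.

Also by \eqref{eq:cont}, $F_k\ge(1+a)/2$ on $K$ for large $k$. From some time
on, then, $\W$ never decreases the mass of $K$, and $\FR$ multiplies it by at
least $1+\gamma(a-1)/2$. This mass is positive by full support, so
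$\mu_k(K)\to\infty$. This is impossible for probability measures. \qed

\subsection{Proof of Lemma~\ref{lem:descent}}

\paragraph{Part (a).}
The geometric mean of the fitted values is at least $\beta$, so
$p_j(\rho)\ge\beta$ for some $j$. Outside the closed ball $B$ of radius $r_0$
about $X_j$ we have $\phi_j\le\beta/2$, whence $\rho(B)\ge\beta/(2M)$. Every
point of $B$ lies within $r_0+D$ of $X_i$, so $p_i(\rho)\ge c_0$.

\paragraph{Part (b).}
Let $w=1-\gamma+\gamma F_\rho$. By Cauchy-Schwarz,
$p_i(\rho)^2\le p_i(w\rho)\int(\phi_i/w)\ud\rho$. Divide by
$p_i(\rho)p_i(w\rho)$ and average over $i$ to get
\[
\int F_{w\rho}\ud\rho\le\int\frac{F_\rho}{1-\gamma+\gamma F_\rho}\ud\rho\le1 .
\]
The last step is Jensen's inequality, since $t\mapsto t/(1-\gamma+\gamma t)$ is
concave on $(0,\infty)$ and $\int F_\rho\ud\rho=1$. Now apply
\eqref{eq:convex} to the pair $(w\rho,\rho)$.

\paragraph{Part (c).}
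Let $E=\int|\nabla F_\rho|^2\ud\rho$. We may assume $E>0$, since otherwise
$\W(\rho)=\rho$. Let
\[
q_i(t)=\int\phi_i\big(x+t\nabla F_\rho(x)\big)\,\rho(\mathrm{d}x),\qquad
L(t)=-\frac1N\sum_{i=1}^N\log q_i(t)
\]
be the fitted values and the loss of $(\id+t\nabla F_\rho)_\#\rho$.
Differentiating under the integral gives $L'(0)=-E$, $|q_i'|\le G\sqrt E$ and
$|q_i''|\le HE$. By part (a), at every $t$ with $L(t)\le L(0)$,
\[
L''(t)=\frac1N\sum_{i=1}^N\Big[\Big(\frac{q_i'}{q_i}\Big)^2-\frac{q_i''}{q_i}\Big]
\le\Big(\frac{G^2}{c_0^2}+\frac{H}{c_0}\Big)E=\frac{E}{\eta_*}.
\]
Up to the first positive zero of $L'$, if there is one, $L$ decreases, and so
$L'(t)\le-E(1-t/\eta_*)$. Such a zero therefore cannot precede $\eta_*$.
Integrating gives $L(0)-L(\eta)\ge\eta E/2$. Combine this with
$|q_i(\eta)-q_i(0)|^2\le\eta^2G^2E$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Full support is part of Lemma~\ref{lem:trap}. By Lemma~\ref{lem:descent} and
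induction, $\ell_N(\mu_k)$ is nonincreasing and $p_i(\mu_k)\ge c_0$. Since
$\ell_N\ge-\log M$, the decrements of the loss tend to zero. By part (c), so
does the change in $p$ across a Wasserstein update.

Suppose that $\rho_n\to\hrho$ weakly, so that $p(\mu_{2n})\to p(\hrho)$. Every
odd index is joined to an even neighbor by a Wasserstein update. Hence
$p(\mu_k)\to p(\hrho)$ along the whole sequence, and $p_i(\hrho)\ge c_0$. It
follows that $F=F_{\hrho}$ satisfies $\|\nabla^2F\|\le H/c_0\le1/\eta_*$, and
Taylor's formula yields
\[
F\big(x+\eta\nabla F(x)\big)\ge F(x)+\frac\eta2|\nabla F(x)|^2 .
\]
This implies \eqref{eq:ascent}, and Lemma~\ref{lem:trap} shows that $\hrho$ is
an NPMLE. \qed

\section{Fixed points of the Gaussian iteration (Proof of Theorem~\ref{thm:uniform})}
\label{app:uniform}

Let $\phi$ be Gaussian and $\gamma=\eta$. Translate so that $X_1=0$; then
$|X_i|\le D$ for all $i$. For any $\mu\in\cP(\R^d)$, the function
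\[
h_\mu(x)=\log F_\mu(x)+|x|^2/2
\]
has the form $\log\sum_ib_ie^{\langle X_i,x\rangle}$ with $b_i>0$. It is
therefore convex, and $|\nabla h_\mu|\le D$.

Call $(\rho,\wrho)$ a \emph{fixed pair} if $\wrho=\FR(\rho)$ and
$\rho=\W(\wrho)$. For such a pair, write
\[
F=F_\rho,\qquad \wF=F_{\wrho},\qquad w=1-\eta+\eta F,\qquad
s=\eta\wF,\qquad T=\id+\eta\nabla\wF .
\]
Since $Tx-x=s(x)\nabla\log\wF(x)$, the convexity of $h_{\wrho}$ gives
\begin{equation}\label{eq:meanshift}
\log\wF(Tx)-\log\wF(x)\ge s(x)\Big(1-\frac{s(x)}2\Big)|\nabla\log\wF(x)|^2 .
\end{equation}
This use of convexity is familiar from the mean-shift algorithm \citep{CM02}.

\begin{lemma}[No overshooting]\label{lem:fixed}
There is $\eta_0\in(0,1/2]$, depending only on $D$, such that for
$0<\eta\le\eta_0$ every fixed pair satisfies $s<2$ on $\R^d$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:uniform}}

The maps $\FR$ and $\W$ are weakly continuous, as one sees from \eqref{eq:cont}
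by testing against bounded Lipschitz functions. So the even and odd terms of
$(\mu_k)$ converge to the two members of a fixed pair $(\rho,\wrho)$, one of
which is $\hrho$. By Lemma~\ref{lem:fixed} and \eqref{eq:meanshift},
$\wF(Tx)>\wF(x)$ whenever $Tx\ne x$. On the other hand,
Lemma~\ref{lem:descent}(b) gives
\[
\int\wF\circ T\ud\wrho=\int\wF\ud\rho\le1=\int\wF\ud\wrho .
\]
Hence $Tx=x$ for $\wrho$-almost every $x$, and $\rho=\wrho=\hrho$. Both
hypotheses of Lemma~\ref{lem:trap} now hold. \qed

\subsection{Proof of Lemma~\ref{lem:fixed}}

Suppose that $s(z)\ge2$ for some $z$, and let $A=\{F<1/3\}$. We show that
$\rho(A)\le3/4$ and $\rho(A^{\mathrm c})\le1/5$ when $\eta$ is small, which is a
contradiction. Note that $\wF\le2F$ for $\eta\le1/2$, because
$\wrho\ge(1-\eta)\rho$.

\paragraph{Step 1: the map $T$ far from the samples.}
Let $U=5e^{4000}$ and $Z=\{\wF\le2U\}$. The $D$-Lipschitz property of
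$h_{\wrho}$, together with $|z|^2/2-D|z|\ge-D^2/2$, gives
\[
\log\wF(x)\ge\log(2/\eta)-(|x|+D)^2/2 .
\]
On $Z$ we thus have $(|x|+D)^2\ge2\log(1/(\eta U))$ and $s\le2\eta U$. Write
$o(1)$ for a quantity bounded in absolute value, uniformly on $Z$, by a function
of $\eta$ and $D$ that tends to zero with $\eta$. Then $s=o(1)$ and
$1/|x|=o(1)$. From $Tx-x=-s\,(x-\nabla h_{\wrho}(x))$ we obtain
\[
|Tx|^2-|x|^2=-(2+o(1))\,s|x|^2,\qquad D\,|Tx-x|=o(1)\,s|x|^2 .
\]
As $h_\rho$ and $h_{\wrho}$ are $D$-Lipschitz, both $\log F$ and $\log\wF$
increase by $(1+o(1))s|x|^2$ from $x$ to $Tx$. The change in $\log|x|^2$ is
$-(2+o(1))s=o(1)s|x|^2$. So the logarithm of
\[
\theta(x)=\eta\wF(x)\,|x|^2/F(x)
\]
changes by only $o(1)s|x|^2$. Note that $s|x|^2=\theta F$. We may therefore fix
$\eta_0<U^{-2}$, depending only on $D$, such that for $\eta\le\eta_0$ and
$x\in Z$ we have $\theta(x)>0$ and
\begin{equation}\label{eq:far}
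\frac{\theta(x)F(x)}2\le\log\frac{F(Tx)}{F(x)}\le2\theta(x)F(x),\qquad
\Big|\log\frac{\theta(Tx)}{\theta(x)}\Big|
\le\frac{\log2}{\log(3U)}\,\log\frac{F(Tx)}{F(x)} .
\end{equation}

\paragraph{Step 2: little mass enters $A$.}
If $x\notin A$ and $s(x)\le2$, then $Tx\notin A$. For $x\in Z$ this follows from
\eqref{eq:far}. For $x\notin Z$, \eqref{eq:meanshift} gives
$F(Tx)\ge\wF(Tx)/2\ge\wF(x)/2>U$. Since $w\le1-2\eta/3$ on $A$ and
$\int s\ud\wrho=\eta$, Markov's inequality yields
\[
\rho(A)=\wrho(T^{-1}A)\le\wrho(A)+\wrho(s>2)
\le\Big(1-\frac{2\eta}3\Big)\rho(A)+\frac\eta2 .
\]
Hence $\rho(A)\le3/4$.

\paragraph{Step 3: weights grow along orbits that start outside $A$.}
Let $P_k(x)=\prod_{j<k}w(T^jx)$, with $P_0=1$. We claim that
\begin{equation}\label{eq:growth}
\text{for each }x\notin A\text{ there is }k\ge1\text{ with }P_k(x)>(1+4\eta)^k .
\end{equation}
Put $u_j=F(T^jx)$ and $\theta_0=\theta(x)$. If $u_0>5$, take $k=1$. Otherwise
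$1/3\le u_0\le5$. As long as $u_j<U$, the orbit lies in $Z$ and $u_j$ increases.
During this time the second bound in \eqref{eq:far} telescopes to
$\theta_0/2\le\theta(T^jx)\le2\theta_0$, so
\begin{equation}\label{eq:orbit}
\theta_0/12\le\theta_0u_j/4\le\log(u_{j+1}/u_j)\le4\theta_0u_j .
\end{equation}
The sequence thus reaches $U$. Let $u_{k-1}$ be its first term that is at least
$U$, and put $v_j=\min\{u_j,U\}$ and $S=\sum_{j<k}v_j$. Then $S\ge U$, and
summing the upper bound in \eqref{eq:orbit} gives
$4\theta_0S\ge\log(U/5)=4000$. By the lower bound, at most
$1+12(\log30)/\theta_0\le1+48/\theta_0$ of the terms $v_0,\dots,v_{k-1}$ are
below $10$. At most $S/10$ of them are not. Therefore
\[
k\le1+\frac{48}{\theta_0}+\frac S{10}
\le S\Big(\frac1U+\frac{48}{1000}+\frac1{10}\Big)\le\frac S6 .
\]
Using $\log(1+t)\ge t-t^2$ for $t\ge-1/2$, and $\eta U^2<1$, we get
\[
\log P_k(x)\ge\sum_{j<k}\log\big(1+\eta(v_j-1)\big)
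\ge\eta(S-k)-k\eta^2U^2>4\eta k ,
\]
which proves \eqref{eq:growth}.

\paragraph{Step 4: a maximal inequality.}
We adapt the proof of Hopf's maximal ergodic theorem by \citet{Gar65}. For
$m\ge1$, let
\[
\psi=\max_{0\le k\le m}(1+4\eta)^{-k}P_k,\qquad B_m=\{\psi>1\}.
\]
The function $\psi$ is bounded and at least $1$. On $B_m$ the maximum is
attained at some $k\ge1$, and $P_k=w\cdot(P_{k-1}\circ T)$, so
$w\cdot(\psi\circ T)\ge(1+4\eta)\psi\ge\psi+4\eta$. Off $B_m$ we have
$w\cdot(\psi\circ T)\ge1-\eta=\psi-\eta$. Since $\rho=T_\#(w\rho)$,
\[
0=\int\big[w\cdot(\psi\circ T)-\psi\big]\ud\rho
\ge4\eta\,\rho(B_m)-\eta\big(1-\rho(B_m)\big),
\]
that is, $\rho(B_m)\le1/5$. The sets $B_m$ increase with $m$, and their union
contains $A^{\mathrm c}$ by \eqref{eq:growth}. Hence
$\rho(A^{\mathrm c})\le1/5$, which contradicts Step~2. \qed

\end{document}
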